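\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ave}[1]{\langle #1\rangle_{\bm e}}
\newcommand{\D}{\mathcal D}
\begin{document}
\title{A Universal Bound and an Exact Law for the Saturation of
Drag Reduction by Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The saturation of turbulent drag reduction is attributed to the limited
ratio $Q$ of polymer to solvent viscosity, estimated as $c_p\ell^3$ for
$c_p$ chains of length $\ell$ per unit volume. We replace this estimate by
two results that include hydrodynamic interactions. First, we prove that
$Q\le(5\pi^2/84)\,c_p\ell^3/[\ln(\ell/a)-7/2]$ for dilute Brownian
molecules of radius $a$, whatever their architecture, internal forces,
Weissenberg number and flow history. The bound is asymptotically optimal
within a factor 3.4. Second, we solve the long-time dynamics of an unfolded
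flexible chain of $N$ beads in a strong chaotic flow. The chain dissipates
only when a material line reaches a record length. This gives
$Q\simeq(\pi/6)\chi\,c_p\ell^3/\ln N$, where $\chi$ is an explicit
statistic of the flow. For DNA the result reconciles $c_p\ell^3\approx230$
with the observed $Q\lesssim0.5$.
\end{abstract}
\maketitle

\noindent{\bf Introduction}. A few parts per million of a long polymer can
remove a large share of the friction in a turbulent pipe or channel. The
mean velocity then rises along the Maximum Drag Reduction (MDR) asymptote
\cite{Virk} from $y_N^+\simeq11.7$ wall units up to a crossover $y_V^+$.
Farther out it runs parallel to the Newtonian log law, shifted by
\begin{equation}\label{DV}
\Delta V^+=\alpha\ln(1+Q),\qquad Q\equiv y_V^+/y_N^+-1,
\end{equation}
with $\alpha\simeq9.4$. In the theory of Ref.~\cite{LPPT} the asymptote is
sustained by an effective viscosity proportional to the distance from the
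wall. Benzi, L'vov, Procaccia and Tiberkevich \cite{BLPT} argued that it
ends where the polymer viscosity $\nu_p$ stops growing. Then
$Q=\nu_p/\nu_0$, where $\nu_0$ is the viscosity of the solvent. For small
number density $c_p$ and large Reynolds number they estimated
\begin{equation}\label{old}
Q\simeq c_p\ell^3 ,
\end{equation}
where $\ell$ is the monomer size times the degree of polymerization. The
estimate assumes that the monomers do not interact hydrodynamically, that
the straight conformation dissipates most, and that a saturated chain is
always fully stretched.

Later closures described the dependence on the Weissenberg number
\cite{BDLPT} and compared flexible with rodlike polymers \cite{CLP}; see
\cite{RMP} for a review. The saturated level in \cite{BDLPT} agrees with
Eq.~(\ref{old}), and its coefficient is left open. It has long been known
that hydrodynamic interactions divide the dissipation of a straight rigid
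rod by a logarithm \cite{Bat}. This result has been used to model stretched
polymers \cite{Hinch77}, including in Ryskin's theory of drag reduction
\cite{Ryskin}, but it is not a bound for other shapes. Simulations at large
Weissenberg number show saturation \cite{Serafini,Garg}, and find that
chains stretch like dumbbells \cite{Picardo} and largely like material lines
\cite{Kivotides}. We know of no earlier bound of the correct order for all
conformations, nor of a long-time solution for a chain with nonlocal
hydrodynamics in a chaotic flow.

\medskip
\noindent{\bf Theory of the maximal polymer viscosity}. Our goal is to bound
$\nu_p$, and then to compute it, without the three assumptions above. As in
\cite{BLPT}, the molecules are independent and each sees an unbounded linear
flow $A(t)\bm x$ with ${\rm tr}A=0$. Let $S$ be the symmetric part of $A$,
$|S|^2=S\!:\!S$, and let $\mu$ be the dynamic viscosity of the solvent. If
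$P$ is the extra dissipation caused by one molecule, then
\begin{equation}\label{Qdef}
Q=\frac{\nu_p}{\nu_0}=\frac{c_p\av{P}}{2\mu\av{|S|^2}} ,
\end{equation}
where brackets denote long-time averages. That this ratio fixes the
crossover in Eq.~(\ref{DV}) is a phenomenological input, which we take from
\cite{LPPT,BLPT}. Our proofs concern the ratio itself.

Let the molecule consist of finitely many smooth rigid pieces with no-slip
surfaces. They are Brownian, and interact through any potential $U$ that is
invariant under rigid motions and has a finite equilibrium free energy. We
require only that every allowed conformation lie within a distance $a$ of a
connected polygonal backbone of total length at most $\ell$, where
$\ell>e^{7/2}a$. Branches and rings are allowed.

Cutting the rings makes the backbone a tree. We put the origin at a point of
this tree from which all branches have total lengths $\ell_j\le\ell/2$. For
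a linear chain this is the midpoint. Let $s$ be the distance from the origin
along the tree. The length lying beyond $s$ is at most
$\sum_j(\ell_j-s)_+\le(\ell-2s)_+$. Hence, for every increasing $g\ge0$,
\begin{equation}\label{tree}
\int_{\rm tree}g(s)\,ds\le2\int_0^{\ell/2}g(s)\,ds .
\end{equation}

{\it Freezing the molecule}. Suppose the pieces move with generalized
velocity $V$. Let $\bm w$ be the Stokes disturbance, continued into each
piece as its rigid velocity minus $A\bm x$. The extra dissipation is
$\D(V)=\mu\int|\nabla\bm w|^2d^3x$. It is a convex quadratic function of
$V$, and the hydrodynamic force is $-\frac12\partial_V\D$ \cite{KK}.

The distribution $\psi$ of conformations, taken modulo translations, obeys
the Smoluchowski equation \cite{DE}
\begin{equation}\label{smol}
\partial_t\psi+{\rm div}(\psi V)=0,\qquad
\tfrac12\partial_V\D=-\nabla\Phi ,
\end{equation}
with $\Phi=U+k_BT\ln\psi$ and no flux through the boundary. We consider
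regular solutions with finite initial free energy
$\mathcal F=\int\psi\Phi$. For these $P=\int\psi\D(V)$ and
$\dot{\mathcal F}=\int\psi V\cdot\nabla\Phi$.

Let $W$ be the rigid rotation of the whole molecule with the angular
velocity of the fluid. Convexity gives
\[
\D(W)\ge\D(V)-2\nabla\Phi\cdot(W-V).
\]
Rotations preserve both $U$ and the volume of conformation space, so
$\int\psi W\cdot\nabla\Phi=0$. Therefore
\begin{equation}\label{freeze}
P+2\dot{\mathcal F}\le\int\psi\,\D(W).
\end{equation}
Since $\mathcal F$ is bounded below, it can be dropped from this inequality
on averaging over time. It remains to bound $\D(W)$ for an arbitrary frozen
shape.

{\it Reduction to electrostatics}. For the motion $W$ we have
$-\bm w=S\bm x$ on the molecule. This field is generated by forces $\bm f$
located on the molecule, so
\begin{equation}\label{energy}
\D(W)=\int\bm f\cdot S\bm x=\iint\bm f(\bm x)\cdot
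G(\bm x-\bm x')\bm f(\bm x'),
\end{equation}
where $G$ is the Oseen tensor. Denote by $\ave{\cdot}$ the uniform average
over unit vectors $\bm e$. We use two identities:
\begin{gather}
G(\bm r)=\frac{I+\hat{\bm r}\hat{\bm r}}{8\pi\mu r}
=\frac1{\pi^2\mu}\Big\langle\frac{\bm e\bm e}{|\bm e\times\bm r|}
\Big\rangle_{\bm e},\label{oseen}\\
S\bm x=\ave{\bm e\,(\bm\beta\cdot\bm x)},\quad
\bm\beta\equiv5[S\bm e-(\bm e\cdot S\bm e)\bm e].\label{shear}
\end{gather}
If $\vartheta$ is the angle between $\bm e$ and $\bm r$, the first follows
from $\ave{1/\sin\vartheta}=\pi/2$ and
$\ave{\cos^2\vartheta/\sin\vartheta}=\pi/4$. The second follows from
$\ave{\bm e\bm e}=I/3$ and $\ave{\bm e\bm e\,(\bm e\cdot S\bm e)}=2S/15$.
Note that $\bm\beta\perp\bm e$.

On the plane through the origin normal to $\bm e$, define the charge density
$\rho_{\bm e}(\bm y)=\int\bm e\cdot\bm f(\bm y+\zeta\bm e)\,d\zeta$. It is
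supported on the shadow of the molecule. Put
$E_{\bm e}=\iint\rho_{\bm e}(\bm y)\rho_{\bm e}(\bm y')/|\bm y-\bm y'|$.
The two identities turn Eq.~(\ref{energy}) into
\begin{equation}\label{two}
\D(W)=\Big\langle\int\rho_{\bm e}\,\bm\beta\cdot\bm y\Big\rangle_{\bm e}
=\frac{\ave{E_{\bm e}}}{\pi^2\mu}.
\end{equation}
Let $\Pi_{\bm e}$ be the infimum of $(4\pi)^{-1}\int|\nabla v|^2d^3x$ over
decaying functions $v$ that equal $\bm\beta\cdot\bm x$ near the shadow.
Green's formula for the Coulomb potential of $\rho_{\bm e}$ and the Schwarz
inequality give
$(\int\rho_{\bm e}\bm\beta\cdot\bm y)^2\le E_{\bm e}\Pi_{\bm e}$. Applying
the Schwarz inequality again, now over $\bm e$, we find
\begin{equation}\label{shadow}
\D(W)\le\pi^2\mu\,\ave{\Pi_{\bm e}} .
\end{equation}
To justify these steps for surface forces, smooth $\bm f$ with a narrow
radial kernel. This preserves the first integral in Eq.~(\ref{energy}), does
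not increase the second, and enlarges the shadows arbitrarily little.

Thus the dissipation of a rigid body is bounded by the mean electric
polarizability of its shadows. Related analogies, which are approximate and
involve the body itself, appear in \cite{Douglas}. As a check, the shadow of
a sphere of radius $a$ is a disk, with
$\Pi_{\bm e}=4a^3|\bm\beta|^2/3\pi$. Using Eq.~(\ref{mom1}) below, the
right side of (\ref{shadow}) becomes $(20\pi/3)\mu a^3|S|^2$. This is exactly
Einstein's value, so the constant in (\ref{shadow}) is the best possible.

{\it Shadows of a thin molecule}. The isotropic moments of $\bm e$ up to
sixth order give
\begin{align}
\ave{|\bm\beta|^2}&=5|S|^2,\label{mom1}\\
\ave{(\bm\beta\cdot\bm x)^2}&=\tfrac{25}7|S\bm x|^2
+\tfrac{10}{21}|S|^2x^2\le\tfrac{20}7|S|^2x^2.\label{mom2}
\end{align}
The last step uses $|S\bm x|^2\le\frac23|S|^2x^2$, valid for traceless $S$.

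Let $r(\bm x)$ be the distance in space from the projected backbone, and let
$J(r)=\ave{\int_{r(\bm x)<r}(\bm\beta\cdot\bm x)^2d^3x}$. We bound $J$ by a
weighted form of Hotelling's tube inequality \cite{tube}. Slide a ball of
radius $r$ outward from the origin along every branch of the projected tree.
It covers the whole region $r(\bm x)<r$. A backbone element $ds$ at
$\bm\gamma(s)$ adds a volume of at most $\pi r^2ds$. On this volume
$|\bm\beta\cdot\bm x|\le|\bm\beta\cdot\bm\gamma|+r|\bm\beta|$, because
$\bm\beta\perp\bm e$.

Since $|\bm\gamma|\le s$, Minkowski's inequality bounds the mean square of
the last expression by $\frac{20}7|S|^2(s+\sqrt7\,r/2)^2$. We integrate this
using Eq.~(\ref{tree}). The initial ball adds $(4\pi/3)r^5|S|^2$, which is
less than the term subtracted at the lower limit $s=0$. Hence
\begin{equation}\label{J}
J(r)\le\frac{5\pi}{21}|S|^2\ell^3r^2(1+z)^3,\qquad z\equiv\sqrt7\,r/\ell .
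\end{equation}

Take $v=h(r(\bm x))\,\bm\beta\cdot\bm x$, with $h=1$ for $r\le a$ and
$h'=-1/[\Lambda r(1+z)^3]$ for $r>a$. With $z_0=\sqrt7a/\ell$, the condition
$h(\infty)=0$ requires
\[
\Lambda=\ln\frac{1+z_0}{z_0}-\frac1{1+z_0}-\frac1{2(1+z_0)^2}
>\ln\frac\ell a-\frac52 .
\]
The function $\bm\beta\cdot\bm x$ is harmonic, so
$\int|\nabla v|^2=\int h'^2(\bm\beta\cdot\bm x)^2$. We integrate by parts and
use (\ref{J}), noting that $h'^2$ decreases:
\begin{align}
4\pi\ave{\Pi_{\bm e}}&\le\int_a^\infty h'^2\,dJ
\le-\int_a^\infty J\,d(h'^2)\nonumber\\
&\le\frac{10\pi|S|^2\ell^3}{21\Lambda^2}\int_{z_0}^\infty
\Big[\frac1{z(1+z)^3}+\frac3{(1+z)^4}\Big]dz\nonumber\\
&\le\frac{10\pi}{21}|S|^2\ell^3\,\frac{\Lambda+1}{\Lambda^2}.\label{pol}
\end{align}
Finally $(\Lambda+1)/\Lambda^2\le1/(\Lambda-1)$. Combining
Eqs.~(\ref{Qdef}), (\ref{freeze}), (\ref{shadow}) and (\ref{pol}) gives our
first result:
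\begin{equation}\label{ceiling}
\boxed{\;Q\le\frac{5\pi^2}{84}\,\frac{c_p\ell^3}{\ln(\ell/a)-7/2}\;}
\end{equation}
{\em for every molecule described above, at every temperature and in every
flow history}. In particular it holds at all Weissenberg numbers, and in
turbulence that the polymers have themselves modified.

The estimate (\ref{old}) therefore cannot hold for long chains with any
fixed positive coefficient. The order in (\ref{ceiling}) is optimal. A
slender rod has axial friction $2\pi\mu/\ln(\ell/a)$ per unit length
\cite{Bat}, so rods aligned in a uniaxial extension give
$Q\simeq(\pi/18)c_p\ell^3/\ln(\ell/a)$. This is asymptotically below the
bound by only $15\pi/14\simeq3.4$.

The rod value itself is not a bound. Keep the central $4/5$ of a stiff
filament straight, and wind each end into a small flat spiral normal to the
axis. Transverse friction is twice axial friction \cite{Bat}. Letting first
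$a$ and then the diameter of the spirals tend to zero, the dissipation
relative to the rod becomes $(4/5)^3+6(1/5)(4/5)^2=32/25$.

\medskip
\noindent{\bf Theory of the saturated flexible chain}. We now compute $Q$ in
the regime of Eq.~(\ref{old}), where the flow overwhelms the entropic and
thermal forces and only finite extensibility remains. The chain has $N$
beads of radius $a$ at positions $\bm r_i$. Its bonds
$\bm q_i=\bm r_{i+1}-\bm r_i$ have directions $\bm u_i$ and lengths
$q_i\le b$, with $b\ge2a$ and $\ell=(N-1)b$. Bond $i$ carries a tension
$T_i\ge0$, which vanishes unless $q_i=b$. For $N=2$ this is the strong-flow
limit of the locked dumbbell \cite{RH}.

The beads interact through the Rotne--Prager--Yamakawa mobility \cite{RPY}.
In units of $1/(8\pi\mu b)$, with $d=r/b$ and $\bar a=a/b\le1/2$, it is
\begin{gather*}
M(\bm r)=p(d)\,I+d\,\phi(d)\,\hat{\bm r}\hat{\bm r},\\
p=\frac1d+\frac{2\bar a^2}{3d^3},\qquad
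\phi=\frac1{d^2}-\frac{2\bar a^2}{d^4}\qquad(r\ge2a).
\end{gather*}
Of its standard continuation to $r<2a$ we need only continuity and
$M(0)=p(0)I$, where $p(0)=4/(3\bar a)$. The axial mobility is $m=p+d\phi$,
with $m(0)=p(0)$. The equations of motion are
\begin{align}
\dot{\bm q}_i&=A\bm q_i-\sum_kT_kB_{ik}\bm u_k,\label{eom}\\
B_{ik}&=M_{i+1,k+1}+M_{ik}-M_{i+1,k}-M_{i,k+1},\nonumber
\end{align}
where $M_{ik}=M(\bm r_i-\bm r_k)$. Solutions are Lipschitz in time, and
differential relations hold for almost every $t$.

Set $x_i=\ln(q_i/b)\le0$, $\sigma_i=\bm u_i\cdot S\bm u_i$ and
$H_{ik}=\bm u_i\cdot B_{ik}\bm u_k$. Since $T_i\dot x_i=0$, we have
\begin{equation}\label{len}
\dot x_i=\sigma_i-\frac{(HT)_i}{q_i},\qquad
P=T\cdot HT=b\sum_iT_i\sigma_i .
\end{equation}

To describe the flow, let $\dot F=AF$ with $F(0)=I$, and follow a material
line $F\bm n_0$, where $|\bm n_0|=1$. Its direction is $\bm n$, its
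logarithmic length is $\xi$, and its stretching rate is
$\sigma=\dot\xi=\bm n\cdot S\bm n$. We assume that $A$ and $\dot A$ are
bounded, that $\xi/t\to\lambda>0$, and that neighboring lines align:
\begin{equation}\label{align}
\angle(F\bm v,\bm n)\le Ce^{-\kappa t}\angle(\bm v,\bm n_0),\qquad\kappa>0,
\end{equation}
for all directions $\bm v$ near $\bm n_0$. Consider a stationary ergodic
flow whose largest Lyapunov exponent $\lambda$ is simple. By Oseledets'
theorem \cite{Oseledets}, the last two conditions then hold almost surely for
every $\bm n_0$ outside one plane.

Define the distance of the line from its record length,
\begin{equation}\label{record}
x^*(t)=\xi(t)-\max_{t'\le t}\xi(t'),
\end{equation}
which is Skorokhod's reflection of $\xi$ \cite{Skorokhod}. Let $\theta=1$
when $x^*=0$, and $\theta=0$ otherwise. The running maximum grows at the
rate $\sigma\theta\ge0$, so
\begin{equation}\label{sum}
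\dot x^*=\sigma-\sigma\theta,\qquad\av{\sigma\theta}=\lambda .
\end{equation}
We will show that all the $x_i$ converge to $x^*$.

{\it A maximum principle}. The vector $M(\bm r)\bm u_k$ is a combination of
$\bm q_k$ and $\bm r$, and each chord $\bm r$ is a sum of consecutive bonds.
Hence
\[
-B_{ik}\bm u_k=\sum_jc_{ijk}\,\bm q_j/b ,
\]
where $j$ runs from $k$ to $i$ inclusive. The scalars $c_{ijk}$ are invariant
under rotations and continuous near the straight taut conformation.

Evaluate them in that conformation, where we write $H=H^0$. Put
$d=|i-k|\ge1$ and $\delta^2p=p(d+1)-2p(d)+p(d-1)$. The four chords in
$B_{ik}$ contain $d$, $d$, $d+1$ and $d-1$ bonds, and we obtain
\begin{align}
c_{ikk}&=\delta^2p+\phi(d+1)-\phi(d),\label{c1}\\
c_{ijk}&=\delta^2\phi\quad(j\text{ strictly between }i,k),\label{c2}\\
-H^0_{ik}&=\delta^2m .\label{c3}
\end{align}
All three are strictly positive for $\bar a\le1/2$:
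\begin{itemize}
\item Expression (\ref{c1}) equals $4/(3\bar a)-9/4+5\bar a^2/8$ for $d=1$.
For $d\ge2$ its terms in $\bar a^2$ are positive, and the rest is
$2/[d(d^2-1)]-(2d+1)/[d^2(d+1)^2]>0$.
\item Expression (\ref{c2}) equals $11/18-575\bar a^2/324$ for $d=2$.
For larger $d$, use the strict convexity of $\phi$ on $[2,\infty)$.
\item Expression (\ref{c3}) equals $4/(3\bar a)-3+5\bar a^2/2\ge7/24$ for
$d=1$. For larger $d$, use the strict convexity of $m$ on $[1,\infty)$.
\end{itemize}
The second differences of $m(|d|)$ sum to zero over all integers. So $H^0$
is strictly diagonally dominant, and thus positive definite.

Write $x_{\max}$ and $x_{\min}$ for the largest and smallest $x_i$. Call a
conformation {\em good} if $x_{\max}-x_{\min}\le\eta_0$ and
$\angle(\bm u_i,\bm n)\le\eta_0$ for all $i$. Tension requires $x_{\max}=0$,
so a good chain under tension is nearly straight and taut. By continuity we
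can fix $\eta_0>0$ so that all such chains satisfy the three sign conditions
and have uniformly positive definite $H$. Equation (\ref{len}) then shows
that the tensions are bounded.

While the chain is good, Eq.~(\ref{eom}) therefore has the form
\[
\dot{\bm q}_i=A\bm q_i+\sum_jC_{ij}(t)\bm q_j ,
\]
with bounded scalars $C_{ij}$ that are nonnegative for $j\ne i$. The
fundamental matrix $R$ of $\dot R=CR$ has nonnegative entries and a positive
diagonal, and
\begin{equation}\label{cone}
\bm q_i(t)=F(t)\sum_jR_{ij}(t)\,\bm q_j(0).
\end{equation}
The bonds thus stay inside the convex cone that they spanned initially,
carried along by the flow.

{\it Locking to the material line}. Suppose that initially
\begin{equation}\label{init}
\angle(\bm u_i,\bm n_0)<\eta\ \text{ for all }i,\qquad
x_{\max}-x_{\min}<\eta .
\end{equation}
While the chain is good, Eqs.~(\ref{align}) and (\ref{cone}) give
$\angle(\bm u_i,\bm n)\le C\eta e^{-\kappa t}$. Consequently
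$|\sigma_i-\sigma|\le\varepsilon(t)\equiv C'\eta e^{-\kappa t}$. We claim
that
\begin{equation}\label{maxmin}
\dot x_{\max}\le\sigma+\varepsilon,\qquad
\dot x_{\min}\ge\sigma-\varepsilon\ \text{ if }x_{\min}<0 .
\end{equation}
The first inequality is immediate when $T=0$. When $T\ne0$ we have
$x_{\max}=\dot x_{\max}=0$, while $P>0$ forces some $\sigma_i>0$, so
$\sigma+\varepsilon>0$. For the second, the shortest bond is slack. Its
$(HT)_i$ contains only off-diagonal terms and cannot be positive.

By (\ref{maxmin}), $x_{\max}-x_{\min}$ never exceeds
$\eta+2\int_0^\infty\varepsilon\,dt=O(\eta)$. For small enough $\eta$ the
chain therefore remains good forever.

Integrate the first inequality in (\ref{maxmin}) from the last record time
of $\xi$. That time tends to infinity with $t$, so $x_{\max}\le x^*+o(1)$.
Since $\xi\to\infty$, the second inequality forces $x_{\min}$ to return to
zero at arbitrarily late times. Integrating from the last such time $t'$
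gives $x_{\min}(t)\ge\xi(t)-\xi(t')-o(1)\ge x^*(t)-o(1)$. Hence
\begin{equation}\label{lock}
\bm u_i-\bm n\to0,\qquad x_i-x^*\to0 .
\end{equation}

Because $T$ is bounded, Eq.~(\ref{len}) now reads
$\dot x_i=\sigma-(H^0T)_i/b+o(1)$. Subtract the first equation in
(\ref{sum}), and put $\omega_i=\sum_k(H^0)^{-1}_{ik}$. Then
\begin{equation}\label{tension}
T_i=b\,\omega_i\sigma\theta
-b\sum_k(H^0)^{-1}_{ik}\frac{d}{dt}(x_k-x^*)+o(1).
\end{equation}
By (\ref{lock}) the derivative has zero time average. So does its product
with $\sigma$, as one sees by integrating by parts, since $\sigma$ and
$\dot\sigma$ are bounded. Also $P=b\sigma\sum_iT_i+o(1)$.

We have proved that, {\em for each chain and each flow as above, there is an
$\eta>0$ such that every solution starting in the set (\ref{init}) obeys}
\begin{equation}\label{exact}
\av{T_i}=b\,\omega_i\lambda,\qquad
\av{P}=K_N\av{\sigma^2\theta},
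\end{equation}
where $K_N=b^2\sum_i\omega_i$. The second equality holds whenever the
average on its right exists. The first says that the mean tensions are those
of a steady extension at the rate $\lambda$, however strongly the flow
fluctuates. Hinch showed that a nearly straight thread with local friction
straightens in a flow \cite{Hinch76}, and the role of $\lambda$ in stretching
dumbbells is known \cite{BFL}. Equation (\ref{exact}) is a nonlinear result
that holds for any $N$, with all the beads interacting.

{\it Long chains}. Let $Z_i=b[i-(N+1)/2]$ and $\mathsf m_{ij}=m(|i-j|)$. In
terms of the axial forces $f_i=T_{i-1}-T_i$, with $T_0=T_N=0$,
\[
K_N=\max_{\sum f_i=0}\,(2f\cdot Z-f\cdot\mathsf mf).
\]
Since $\sum_{d\le j}1/d\le\ln(2j+1)$, the row sums of $\mathsf m$ are at most
$4[\ln N+1/(3\bar a)]$. Also $|Z|^2=b^2N(N^2-1)/12$. Choosing $f\propto Z$
and restoring units gives
\begin{equation}\label{Klow}
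K_N\ge\frac{\pi\mu\ell^3}{6\,[\ln N+b/(3a)]} .
\end{equation}

For the reverse estimate, extend $Z$ by zero and let $f$ range over all
square-summable sequences. Fourier transformation gives
$K_N\le\int_{-\pi}^\pi|\hat Z|^2\hat m^{-1}dk/2\pi$. Here
$\hat m(k)=4\ln(1/|k|)+O(1)$, and
\[
\hat m(k)=\sum_{d\ge1}\delta^2m(d)\,\frac{1-\cos kd}{1-\cos k}\ge\frac7{24}.
\]
Summation by parts gives $|\hat Z|=O(bN/|k|)$, so the range
$|k|>(\ln N)^2/N$ carries only a fraction $O(1/\ln^2N)$ of $|Z|^2$. On the
remaining range $\hat m\ge4\ln N-O(\ln\ln N)$. Thus (\ref{Klow}) is
asymptotically an equality as $N\to\infty$ at fixed $a/b$.

Introduce the Kolmogorov time $\tau_K=(2\av{|S|^2})^{-1/2}$. Equations
(\ref{Qdef}) and (\ref{exact}) give our second result:
\begin{equation}\label{law}
\boxed{\;Q=\frac{c_pK_N}{\mu}\,\chi
=\frac\pi6\,\frac{\chi\,c_p\ell^3}{\ln N}\,[1+o(1)]\;}
\end{equation}
The first equality is exact for every $N$, and
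\begin{equation}\label{chi}
\chi\equiv\tau_K^2\av{\sigma^2\theta},\qquad
(\lambda\tau_K)^2\le\chi\le\lambda\tau_K^2\sup\sigma .
\end{equation}
The bounds follow from Eq.~(\ref{sum}) and the Schwarz inequality. A rigid
rod along $\bm n$ dissipates in proportion to $\av{\sigma^2}$. The flexible
chain goes slack under compression and stays slack until the lost length has
been regained. Its viscosity therefore vanishes with $\lambda$, even when the
strain rate does not.

\medskip
\noindent{\bf Revisiting the DNA experiment} \cite{Choi}. In
Ref.~\cite{BLPT}, Eq.~(\ref{old}) was compared with ratios of drag reductions
measured with $\lambda$-DNA in a rotating disk apparatus. The coefficient
cancels in such ratios. We can now examine the magnitude as well.

The molecule has 48\,502 base pairs. At 0.34~nm and 650~Da per pair,
$\ell=16.5~\mu$m, and 2.70~wppm corresponds to $c_p=0.052~\mu{\rm m}^{-3}$.
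Hence $c_p\ell^3\approx230$. Yet the analysis of \cite{BLPT} places all the
data at $Q\lesssim0.5$.

With $a=1$~nm, the bound (\ref{ceiling}) already gives $Q\le22$, with no
information about the flow. Modeling the molecule by touching beads gives
$N\approx8200$, and Eq.~(\ref{Klow}) yields $c_pK_N/\mu\ge12$. In isotropic
turbulence $\lambda\tau_K\approx0.13$ \cite{GP}, so $\chi\gtrsim0.017$ and
\[
Q\gtrsim0.2 .
\]
This lower estimate has no fitted constant and is of the observed order. The
data are compatible with Eq.~(\ref{law}) if $\chi\lesssim0.04$.

The comparison is only a consistency check. Stretching is less efficient in
the buffer layer than in isotropic turbulence \cite{Johnson}. We have also
neglected relaxation, interactions between chains, and the variation of the
velocity gradient along a chain.

The observed degradation to 23\,100 base pairs conserves mass. At fixed
$\chi$, Eq.~(\ref{law}) predicts that $Q$ falls by the factor
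$(\ell/\ell')^2\ln N'/\ln N\approx4.0$, where primes denote the fragments.
Without the logarithm the factor is 4.4. The agreement with the measured
factor of 4 \cite{BLPT} is thus preserved, though the difference is too small
to establish the logarithm experimentally.

\medskip
\noindent{\bf Summary}. The viscosity that a dilute polymer can supply is at
most of order $\nu_0c_p\ell^3/\ln(\ell/a)$, for any internal forces,
architecture and flow. The order is optimal. Asymptotically, the best
constant lies between $32/25$ and $15\pi/14$ times that of an aligned rod.
For an unfolded flexible chain in a strong chaotic flow the viscosity is
given exactly by Eq.~(\ref{law}). Through the phenomenological relation
(\ref{DV}), these results respectively bound and determine the velocity
increment $\Delta V^+$.

The exact law is proved without thermal noise and for the initial states
(\ref{init}). It does not describe folded chains, for which only the general
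bound is available. Its one input from the flow, $\chi$, can be obtained by
following material line elements. A channel simulation could therefore test
the predicted crossover without calibrating the concentration.

\end{document}
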